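\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\1{\mathbf{1}}
\def\Ntil{\widetilde{N}}
\def\Ecal{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Pathwise quantification of limit theorems\\ for nearly critical Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of a theorem of Coutin, Massat and R\'eveillac: the rescaled intensity of a nearly unstable, weakly critical or supercritical nearly unstable Hawkes process can be coupled with its diffusion limit so that the mean square of their uniform distance is at most $C/\ln T$. After a time change, the integrals of the two processes solve almost the same ordinary differential equation, and a perturbation of this equation is absorbed by a shift of time. The argument treats the three regimes together and improves the bound to $CT^{-c}$ for every $c<1/2$. We also recover the bound $C/\ln T$ for the particular coupling used by these authors.
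\end{abstract}

\section{Introduction}

A linear Hawkes process \cite{Haw} is a counting process $H$ in which each event raises the rate of later ones. Given a baseline $\mu>0$, a probability density $\phi$ on $\RR_+$ and a mean number of offspring $a>0$, its intensity is
\[
\lambda_t=\mu+a\int_{(0,t]}\phi(t-s)\,dH_s,\qquad t\ge 0 .
\]
We study it on a long interval $[0,T]$ when $a=1+b/T$ with $b\in\{-1,0,1\}$.

\subsection{Limit theorems near criticality}

For a fixed $a<1$, Bacry, Delattre, Hoffmann and Muzy \cite{BDHM} showed that $H$ has Gaussian fluctuations. Near $a=1$, the rescaled intensity $\Lambda_t=\lambda_{Tt}/T$ is instead approximated by a square-root diffusion $X$. Jaisson and Rosenbaum \cite{JR} proved this in the nearly unstable case $b=-1$. Horst and Xu \cite{HX} treated the weakly critical case $b=0$, with a logarithmic rate in a weaker distance. Liu, Xu and Zhang \cite{LXZ} obtained the limit of the counting process in the supercritical case $b=1$.

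Coutin, Massat and R\'eveillac \cite[Theorem 4.1]{CMR} then proved that, in the three cases,
\begin{equation}\label{eq:CMR}
\EE\Big[\sup_{t\in[0,1]}|\Lambda_t-X_t|^2\Big]\le \frac{C}{\ln T},\qquad T>2 .
\end{equation}
Here $X$ is driven by a Brownian sheet, which is coupled on a grid with the Poisson measure driving $H$. Their proof rests on Fourier estimates for the resolvent of $a\phi$ in each regime, maximal inequalities for stochastic Volterra integrals, Rio's Wasserstein bound and a Yamada function. We know of no other proof of \eqref{eq:CMR}. The recent bounds of Belmabrouk, Ben Alaya and Erny \cite{BBE} concern weak errors for a different, mean-field model.

\subsection{Our contribution}

The proof answers two questions.

\begin{center}\textit{Can the memory of the process be removed in the three regimes at once?}\end{center}

Let $m$ be the mean of $\phi$. A deterministic inequality, which involves neither $T$ nor $a$, compares $m\lambda$ with a semimartingale (Lemma~\ref{lem:kernel}). Together with a time change and the Skorokhod embedding, it yields a Brownian motion $B$ such that, with $f(u)=bu+B_u$,
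\begin{equation}\label{eq:idea}
m\Lambda_t=\mu t+f\Big(\int_0^t\Lambda_s\,ds\Big)+\text{a small error},\qquad
mX_t=\mu t+f\Big(\int_0^tX_s\,ds\Big).
\end{equation}

\begin{center}\textit{Why is this equation stable, although $f$ is not Lipschitz?}\end{center}

Because of the term $\mu t$, an error of size $\mu\delta$ costs no more than a delay of length $\delta$, whatever $f$ is (Lemma~\ref{lem:shift}). This gives \eqref{eq:CMR} with a power of $T$ in place of the logarithm, which is Theorem~\ref{th:main}(i).

That argument uses its own coupling. Since \cite{CMR} states \eqref{eq:CMR} for the grid coupling, Theorem~\ref{th:main}(ii) proves it for that coupling too. A reader interested only in the Wasserstein distance can skip Subsection~\ref{sub:grid}. No result of \cite{CMR} is used.

Several ingredients come from earlier work. Combining a time change with a strong approximation is the method of Kurtz \cite{Kur}, applied to Hawkes processes in \cite{CMT}. The second equation in \eqref{eq:idea} is the Lamperti-type representation of Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU}. They proved uniqueness and qualitative stability for it, using that $\mu t$ is strictly increasing; see also McCrickerd \cite{McC}. Lemma~\ref{lem:shift} is a quantitative version of their uniqueness result, and the idea of comparing solutions at shifted times belongs to that line of work. The proof of Lemma~\ref{lem:kernel} follows the classical use of Wiener's lemma in renewal theory \cite{Sto,Sgi}. Subsection~\ref{sub:grid} keeps the outline of \cite{CMR}, a discretization followed by the argument of Yamada and Watanabe \cite{YW}.

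Section~\ref{sec:not} introduces the processes and Section~\ref{sec:coupling} couples them. Section~\ref{sec:main} contains the main theorem. The proof of Lemma~\ref{lem:kernel} is deferred to Section~\ref{sec:lem}.

\section{Notations and preliminaries}\label{sec:not}

\subsection{Notations}

Throughout, $T>2$, $b\in\{-1,0,1\}$ and $a=1+b/T$. The letter $C$ denotes deterministic constants that do not depend on $T$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable or of a function on $\RR_+$, and $x^*=\sup_{t\in[0,1]}|x_t|$ for a path $x$. We denote by $\Ecal$ the space of absolutely continuous functions $h$ on $\RR_+$ such that $h$ and $h'$ are integrable. Such functions are bounded.

\subsection{Hawkes processes and their limits}

\begin{assumption}\label{ass}
We have $\mu>0$, and $\phi\in\Ecal$ is a probability density with $\int_0^\infty t^2\phi(t)\,dt<\infty$. We set $m=\int_0^\infty t\phi(t)\,dt$.
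\end{assumption}

This is implied by the assumption of \cite{CMR}, where $\phi'$ is also bounded.

Let $N$ be a Poisson measure on $\RR_+^2$ with unit intensity. As in \cite{BM}, we define $H$ by
\[
H_t=\iint_{(0,t]\times\RR_+}\1_{\theta\le\lambda_{s-}}\,N(ds,d\theta),\qquad
\lambda_t=\mu+a\int_{(0,t]}\phi(t-s)\,dH_s .
\]
This system is solved from one jump to the next, and it does not explode because $\lambda\le\mu+a\|\phi\|_\infty H$. Set $\Ntil^T(Q)=N(TQ)/T-T|Q|$ for bounded Borel sets $Q\subset\RR_+^2$, and
\[
\Lambda_t=\frac{\lambda_{Tt}}{T},\qquad A_t=\int_0^t\Lambda_s\,ds,\qquad
M_t=\frac{H_{Tt}-T^2A_t}{T}=\iint_{(0,t]\times\RR_+}\1_{\theta\le\Lambda_{s-}}\,\Ntil^T(ds,d\theta).
\]

Given a Brownian sheet $W$, the limit $X$ is the unique nonnegative strong solution \cite[Section 3]{DL} of
\begin{equation}\label{eq:X}
mX_t=\mu t+bI_t+\iint_{(0,t]\times\RR_+}\1_{\theta\le X_s}\,W(ds,d\theta),\qquad I_t=\int_0^tX_s\,ds .
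\end{equation}
By variation of constants, this is the equation of \cite{CMR} with kernel $e^{bt/m}/m$. That paper works with the left-continuous version of $\Lambda$. Since $X$ is continuous, our bounds on $(\Lambda-X)^*$ hold for that version as well.

All we need to know about $\phi$ is the next lemma, which is proved in Section~\ref{sec:lem}.

\begin{lem}\label{lem:kernel}
Let $\nu$ be a measure on $(0,\infty)$ that is finite on bounded sets. Put
\[
y_t=\int_{(0,t]}\phi(t-s)\,\nu(ds),\qquad v_t=\nu((0,t])-\int_0^ty_s\,ds .
\]
Then, with $C$ depending only on $\phi$,
\[
|v_t-my_t|\le C\sup\big\{|v_s-v_{s'}|:\ s,s'\in[0,t],\ |s-s'|\le1\big\},\qquad t\ge0 .
\]
\end{lem}

Take $\nu=a\,dH$, so that $y=\lambda-\mu$. Since $(a-1)T=b$, the process $V_t=v_{Tt}/T$ is
\begin{equation}\label{eq:V}
V_t=\mu t+bA_t+aM_t ,
\end{equation}
and the lemma gives
\begin{equation}\label{eq:LV}
|m\Lambda_t-V_t|\le\frac{m\mu}{T}+C\sup\big\{|V_s-V_{s'}|:\ s,s'\in[0,t],\ |s-s'|\le1/T\big\}.
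\end{equation}

\section{Coupling between $N$ and the Brownian sheet}\label{sec:coupling}

\subsection{Construction of the coupling}\label{sub:constr}

We start with a standard consequence of the Skorokhod embedding.

\begin{lem}\label{lem:emb}
There are a unit Poisson process $\Pi$ and a Brownian motion $\beta$, on the same space, such that $\Delta_n=\sup_{u\in[n-1,n]}|\Pi_u-u-\beta_u|$ satisfies $\|\Delta_n\|_p\le C_p\,n^{1/4}$ for all integers $n\ge1$ and all $p<\infty$.
\end{lem}

\begin{proof}
Consider a centered law with variance $1$ and finite moments of all orders. Skorokhod's theorem (\cite[Theorem 14.1]{Kal}, and \cite[Appendix I]{HH} for the moments) provides a Brownian motion $\beta$ and stopping times $0=\tau_0\le\tau_1\le\cdots$ with the following properties. The sequence $(\beta_{\tau_n})$ is a random walk with this step law, and the increments of $(\tau_n)$ are i.i.d.\ with mean $1$ and finite moments of all orders.

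Apply this to the centered Poisson law of parameter $1$, and place $1+\beta_{\tau_n}-\beta_{\tau_{n-1}}$ independent uniform points in $(n-1,n]$. These points form a unit Poisson process with $\Pi_n-n=\beta_{\tau_n}$. The integral $\beta_{\tau_n}-\beta_n=\int_0^\infty(\1_{s\le\tau_n}-\1_{s\le n})\,d\beta_s$ has bracket $|\tau_n-n|$. The Burkholder--Davis--Gundy inequality, used first for this integral and then for the random walk $\tau_n-n$, gives
\[
\|\beta_{\tau_n}-\beta_n\|_{2p}^2\le C_p\|\tau_n-n\|_p\le C_p\sqrt n,\qquad p\ge2 .
\]
Finally, the oscillations of $\Pi$ and of $\beta$ on $[n-1,n]$ have finite moments that do not depend on $n$.
\end{proof}

Set $P_u=(\Pi_{T^2u}-T^2u)/T$ and $B_u=\beta_{T^2u}/T$, so that $B$ is a Brownian motion. We now have three joint laws.

\begin{itemize}
\item \emph{The pair $(N,\Pi)$.} A point process with intensity $\lambda$ such that $\int_0^\infty\lambda_s\,ds=\infty$ can be written $H_t=\Pi(\int_0^t\lambda_s\,ds)$ for a unit Poisson process $\Pi$ \cite[Section II.6]{Bre}. This applies because $\lambda\ge\mu$.
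\item \emph{The pair $(\Pi,B)$} is given by Lemma~\ref{lem:emb}.
\item \emph{The pair $(B,W)$.} On an enlarged space, a continuous local martingale started at $0$ is a Brownian motion evaluated at its bracket \cite[Theorem V.1.7]{RY}. So the stochastic integral in \eqref{eq:X} equals $B(I_t)$ for a Brownian motion $B$.
\end{itemize}

Two laws on products $E_1\times E_2$ and $E_2\times E_3$ of Polish spaces that agree on $E_2$ are marginals of one law on $E_1\times E_2\times E_3$ \cite[Lemma 7.6]{Vil}. Using this twice, we realize $N$, $\Pi$, $B$ and $W$ on one space, where almost surely
\begin{equation}\label{eq:tc}
M_t=P(A_t),\qquad mX_t=\mu t+bI_t+B(I_t),\qquad t\in[0,1].
\end{equation}
We call this the \emph{time-change coupling}. It will be used path by path, so no common filtration is needed.

\subsection{Quality of the coupling}

\begin{prop}\label{prop:Xi}
Fix $\alpha\in(1/4,1/2)$. There is a random variable $\Xi\ge1$, each moment of which is bounded uniformly in $T$, such that for all $R\ge1$ and $u,v\in[0,R]$,
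\begin{equation}\label{eq:Xi}
|B_u-B_v|\le\Xi R^{1/4}|u-v|^\alpha,\qquad |P_u-B_u|\le\Xi R^{1/2}T^{-\alpha}.
\end{equation}
In particular, for $u\in[0,R]$,
\begin{equation}\label{eq:growth}
|B_u|+|P_u|\le3\Xi R^{3/4}\le3(\Xi^4+R).
\end{equation}
\end{prop}

\begin{proof}
Let $\Theta_j$ be the $\alpha$-H\"older seminorm of $B$ on $[0,2^j]$. It has the law of $2^{j(1/2-\alpha)}\Theta_0$, and $\Theta_0$ has all moments by Kolmogorov's criterion. Hence $\Xi_1=\sum_{j\ge0}2^{-j/4}\Theta_j$ has all moments. Choosing $j$ with $R\le2^j<2R$ gives $\Theta_j\le2\Xi_1R^{1/4}$.

Next let $\kappa=(1-\alpha)/2\in(1/4,1/2)$ and $\Xi_2=\sup_n n^{-\kappa}\Delta_n$. By Lemma~\ref{lem:emb}, $\EE[\Xi_2^p]\le C_p\sum_nn^{-p(\kappa-1/4)}$, which is finite for large $p$. For $u\le R$ we have $|P_u-B_u|\le\Xi_2(2T^2R)^\kappa/T\le2\Xi_2R^{1/2}T^{-\alpha}$. Take $\Xi=1+2\Xi_1+2\Xi_2$.
\end{proof}

\section{Upper bounds in Wasserstein distance}\label{sec:main}

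\begin{theorem}\label{th:main}
Let Assumption~\ref{ass} hold and let $b\in\{-1,0,1\}$.
\begin{itemize}
\item[(i)] For all $\gamma<1/4$ and $p\in[1,\infty)$ there is $C$ such that, for every $T>2$, the time-change coupling satisfies
\[
\EE\Big[\sup_{t\in[0,1]}|\Lambda_t-X_t|^p\Big]\le C\,T^{-\gamma p}.
\]
In particular \eqref{eq:CMR} holds.
\item[(ii)] The bound \eqref{eq:CMR} also holds for the grid coupling of \cite{CMR}, recalled in Subsection~\ref{sub:grid}.
\end{itemize}
\end{theorem}

\begin{remark}
The time-change coupling depends on $\mu$, $\phi$ and $b$, whereas the grid coupling depends only on $T$. We do not claim that the exponent $1/4$ is optimal.
\end{remark}

\subsection{The time-change coupling}

We first make the error in \eqref{eq:idea} precise.

\begin{prop}\label{prop:path}
Let $\alpha$ and $\Xi$ be as in Proposition~\ref{prop:Xi}. There is a constant $C_0\ge1$ such that, with $K=C_0\Xi^4$, almost surely for all $s,t\in[0,1]$,
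\begin{gather}
\Lambda_t\le K,\qquad X_t\le K,\label{eq:a}\\
|M_t-M_s|+|\Lambda_t-\Lambda_s|\le CK\big(|t-s|^\alpha+T^{-\alpha}\big),\label{eq:b}\\
|m\Lambda_t-\mu t-bA_t-M_t|+|M_t-B(A_t)|\le CKT^{-\alpha}.\label{eq:c}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{eq:LV}, $\Lambda_t\le C(1+\sup_{s\le t}|V_s|)$. Using \eqref{eq:V}, \eqref{eq:tc} and \eqref{eq:growth} with $R=1+A_t$, we get $\Lambda_t\le C(\Xi^4+A_t)$. In the same way $X_t\le C(\Xi^4+I_t)$. Gronwall's lemma gives \eqref{eq:a}.

Thus $A$ and $I$ stay in $[0,K]$. Since $\Xi\le K^{1/4}$, \eqref{eq:Xi} gives on this interval
\begin{equation}\label{eq:BK}
|B_u-B_v|\le K^{1/2}|u-v|^\alpha,\qquad|P_u-B_u|\le KT^{-\alpha}.
\end{equation}
As $M=P(A)$ and $|A_t-A_s|\le K|t-s|$, it follows that $|M_t-B(A_t)|\le KT^{-\alpha}$ and that the increments of $M$ obey \eqref{eq:b}. By \eqref{eq:V}, so do those of $V$. Then \eqref{eq:LV} gives $(m\Lambda-V)^*\le CKT^{-\alpha}$. This proves \eqref{eq:b} for $\Lambda$, and also \eqref{eq:c} because $|a-1|M^*\le CK/T$.
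\end{proof}

The stability estimate is deterministic and asks nothing of $f$.

\begin{lem}\label{lem:shift}
Let $f:\RR_+\to\RR$ be any function and let $K,\delta>0$. For $i=1,2$, let $x_i:[0,1]\to[0,K]$ be right-continuous, put $y_i(t)=\int_0^tx_i(s)\,ds$, and suppose that
\[
|mx_i(t)-\mu t-f(y_i(t))|<\mu\delta/2,\qquad t\in[0,1].
\]
Then $(y_1-y_2)^*\le K\delta$.
\end{lem}

\begin{proof}
By symmetry it is enough to show that $y_1(t)\le y_2(t)+K\delta$. This is clear for $t\le\delta$. For $t\in[\delta,1]$, put $D(t)=y_1(t-\delta)-y_2(t)$, so that $D(\delta)\le0$. At a zero $s<1$ of $D$ the two values of $f$ are equal, and the right derivative of $D$ satisfies
\[
mD'_+(s)=mx_1(s-\delta)-mx_2(s)<\mu(s-\delta)-\mu s+\mu\delta=0 .
\]
If $D(t)$ were positive, the last zero $s$ of $D$ before $t$ would have $D'_+(s)\ge0$. Hence $D\le0$, and $y_1(t)\le y_1(t-\delta)+K\delta\le y_2(t)+K\delta$.
\end{proof}

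\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Choose $\alpha\in(1/4,1/2)$ with $\alpha^2\ge\gamma$, and let $f(u)=bu+B_u$. By \eqref{eq:c} and \eqref{eq:tc},
\[
|m\Lambda_t-\mu t-f(A_t)|\le CKT^{-\alpha},\qquad mX_t=\mu t+f(I_t).
\]
Lemma~\ref{lem:shift}, with $\delta$ a constant multiple of $KT^{-\alpha}$, gives
\begin{equation}\label{eq:AI}
(A-I)^*\le CK^2T^{-\alpha}.
\end{equation}
Subtracting the two equations and using \eqref{eq:BK}, we obtain
\[
m(\Lambda-X)^*\le CKT^{-\alpha}+(A-I)^*+K^{1/2}\big((A-I)^*\big)^\alpha\le CK^2T^{-\alpha^2}.
\]
The moments of $K$ are bounded uniformly in $T$, so the result follows.
\end{proof}

The same estimates cover the other quantities studied in \cite{CMR}.

\begin{cor}
Let $\gamma<1/4$ and $p\in[1,\infty)$. Under the time-change coupling, $(A-I)^*$ and $(H_{T\cdot}/T^2-I)^*$ have $L^p$ norm at most $CT^{-2\gamma}$, and
\[
\Big\|\sup_{t\in[0,1]}\Big|M_t-\iint_{(0,t]\times\RR_+}\1_{\theta\le X_s}\,W(ds,d\theta)\Big|\,\Big\|_p\le CT^{-\gamma}.
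\]
\end{cor}

\begin{proof}
The first two bounds follow from \eqref{eq:AI}, from $\alpha\ge2\gamma$ and from $H_{Tt}/T^2=A_t+M_t/T$. The last difference is $P(A_t)-B(I_t)$, which is controlled by \eqref{eq:BK} and \eqref{eq:AI}.
\end{proof}

\subsection{The grid coupling}\label{sub:grid}

Let $k=\lfloor T^{4/5}\rfloor+1$ and cut the quadrant into the cells $Q_{ij}=(\frac ik,\frac{i+1}k]\times(\frac jk,\frac{j+1}k]$. In \cite{CMR}, $W(Q_{ij})$ is a randomized quantile transform of $\Ntil^T(Q_{ij})$, and $W$ is completed inside each cell by an independent pinned sheet. We use only two features of this definition.
\begin{itemize}
\item[(G1)] The restrictions of the pair $(\Ntil^T,W)$ to the different cells are independent.
\item[(G2)] Each pair $(\Ntil^T(Q_{ij}),W(Q_{ij}))$ is comonotone.
\end{itemize}
Among pairs of real variables with given marginals, the comonotone one minimizes the mean square distance \cite[Theorem 2.18]{Vil}. The pair $(P(k^{-2}),B(k^{-2}))$ has the same marginals as the pair in (G2). So Lemma~\ref{lem:emb}, with $n=\lceil T^2/k^2\rceil$, gives
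\begin{equation}\label{eq:cell}
\EE\big[|(\Ntil^T-W)(Q_{ij})|^2\big]\le\frac{C\sqrt n}{T^2}\le\frac{C}{Tk}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Write $\|x\|_*=\|x^*\|_2$ and $\eps=T^{-1/10}$. We use Proposition~\ref{prop:path} with $\alpha=1/3$, and only through the moment bounds that it gives on $\Lambda$, $A$ and $M$. These processes are functions of $N$, so those bounds hold under any coupling.

Set $L_0=0$ and $L_t=\lfloor k\Lambda_{i/k}\rfloor/k$ for $t\in(\frac ik,\frac{i+1}k]$. By \eqref{eq:b}, $\|\Lambda-L\|_*\le Ck^{-1/3}\le C\eps^2$. Let $\mathcal G_t$ be generated by $W$ up to time $t$ and by $\Ntil^T$ up to time $\lfloor kt\rfloor/k$. By (G1), the increments of $W$ after time $t$ are independent of $\mathcal G_t$. The process $L$ is predictable both for $(\mathcal G_t)$ and for the filtration of $\Ntil^T$. We may therefore define
\[
J_t=\iint_{(0,t]\times\RR_+}\1_{\theta\le L_s}\,\Ntil^T(ds,d\theta),\qquad
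S_t=\iint_{(0,t]\times\RR_+}\1_{\theta\le L_s}\,W(ds,d\theta).
\]

\paragraph{Comparison of $M$ and $S$.}
By Doob's inequality, $\|M-J\|_*^2\le4\,\EE\int_0^1|\Lambda_s-L_s|\,ds\le C\eps^2$. Between times $i/k$ and $(i+1)/k$, the increment of $J-S$ is the sum of $(\Ntil^T-W)(Q_{ij})$ over $0\le j<\lfloor k\Lambda_{i/k}\rfloor$. The cell variables are centered, mutually independent and independent of $\mathcal G_{i/k}$. Doob's inequality and \eqref{eq:cell} then give
\[
\EE\Big[\max_{i\le k}|J_{i/k}-S_{i/k}|^2\Big]\le C\,k^2\,\frac1{Tk}\le C\eps^2 .
\]
By \eqref{eq:b}, the largest oscillation of $M$ over the $k$ grid intervals has $L^2$ norm at most $Ck^{-1/3}$. On each such interval, $S$ is conditionally a Brownian motion with variance parameter at most $\Lambda_{i/k}$. The fourth moments of its $k$ oscillations thus add up to at most $C/k$, and the largest one has $L^2$ norm at most $Ck^{-1/4}$. Altogether $\|M-S\|_*\le C\eps$.

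\paragraph{Reduction to a continuous martingale.}
Let $Z$ solve the linear equation $mZ_t=\mu t+b\int_0^tZ_s\,ds+S_t$. By \eqref{eq:c} and Gronwall's lemma, $\|Z-\Lambda\|_*\le C\eps$, and so $\|Z-L\|_*\le C\eps$. By \eqref{eq:X}, $Y_t=e^{-bt/m}(Z_t-X_t)$ is a continuous $(\mathcal G_t)$-local martingale with $Y_0=0$ and
\begin{equation}\label{eq:br}
d\langle Y\rangle_t=m^{-2}e^{-2bt/m}|L_t-X_t|\,dt\le C\big(|Y_t|+|Z_t-L_t|\big)\,dt .
\end{equation}

\paragraph{Upper bound of $\|Y\|_*$.}
Let $\Upsilon\ge0$ be the $C^2$ function with $\Upsilon(0)=\Upsilon'(0)=0$ and $\Upsilon''(x)=1/(|x|+\eps)$. It\^o's formula, localization and \eqref{eq:br} give, for $t\le1$,
\[
\EE[\Upsilon(Y_t)]\le C\,\EE\int_0^1\frac{|Y_s|+|Z_s-L_s|}{|Y_s|+\eps}\,ds\le C .
\]
Since $\Upsilon$ is even and $\Upsilon'(x)=\ln(1+x/\eps)\ge\frac1{20}\ln T$ for $x\ge\sqrt\eps$, we have $|x|\le\sqrt\eps+20\,\Upsilon(x)/\ln T$ for all $x$. Hence $\EE|Y_t|\le C/\ln T$. Doob's inequality and \eqref{eq:br} now give $\|Y\|_*^2\le C/\ln T$. We conclude with $\|\Lambda-X\|_*\le C\eps+C\|Y\|_*$.
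\end{proof}

\section{Technical lemma}\label{sec:lem}

We write $\widehat f(z)=\int_0^\infty e^{-zt}f(t)\,dt$ for the Laplace transform and $*$ for convolution on $\RR_+$.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $F(t)=\int_t^\infty\phi(s)\,ds$. Then $\int_0^\infty F=m$, $z\widehat F=1-\widehat\phi$ and $v=F*\nu$. The functions $(1+t)F(t)$ and $\phi(t)$ are bounded, while $(1+t)F(t)$ and $(1+t)^2\phi(t)$ are integrable. Hence $q=F-\phi$ is integrable and $(1+t)q(t)$ is square integrable.

\paragraph{An integrable inverse.}
The function $1+\widehat q=(1+z)\widehat F$ is continuous on $\{\operatorname{Re}z\ge0\}$ and tends to $1$ at infinity. It equals $m$ at $0$. It does not vanish at the other points, since $\operatorname{Re}\widehat\phi(z)<1$ there. So $|1+\widehat q|\ge c>0$ on this half-plane.

Let $\psi=\sum_{n\ge1}\phi^{*n}$, $e_1(t)=e^{-t}$ and $r=\psi-e_1-e_1*\psi$. For $\operatorname{Re}z>0$ their Laplace transforms converge absolutely, and
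\[
1+\widehat r=(1+\widehat\psi)(1-\widehat{e_1})=\frac{z}{(1+z)(1-\widehat\phi)}=\frac1{1+\widehat q}.
\]
Thus $|\widehat r|\le|\widehat q|/c$ and $|\widehat r\,'|\le|\widehat q\,'|/c^2$. Apply Plancherel's identity on the line $\operatorname{Re}z=x$ and let $x\downarrow0$. This gives $\|r\|_2\le\|q\|_2/c$ and $\|tr\|_2\le\|tq\|_2/c^2$. By the Cauchy--Schwarz inequality, $r$ is integrable.

\paragraph{Rewriting of $v-my$.}
The function $g=F-m\phi$ belongs to $\Ecal$ and has integral zero. Its primitive $G(t)=\int_0^tg=-\int_t^\infty g$ satisfies $\|G\|_1\le\|tg\|_1<\infty$, so $G\in\Ecal$. Convolution with $r$ preserves $\Ecal$, because $(r*f)'=f(0)r+r*f'$. Therefore
\[
h=(g+G)+r*(g+G)\in\Ecal,\qquad
\widehat h=\Big(1+\frac1z\Big)\widehat g\,(1+\widehat r)=\frac{\widehat g}{1-\widehat\phi}.
\]
So the continuous functions $h-h*\phi$ and $g$ are equal. Since $dv_s=\nu(ds)-(\phi*\nu)(s)\,ds$, Fubini's theorem gives
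\[
v_t-my_t=(g*\nu)(t)=\int_{(0,t]}h(t-s)\,dv_s .
\]

\paragraph{Conclusion.}
Let $w$ be the supremum in the statement, and set $v_s=0$ for $s\le0$. For each integer $j\ge0$, integration by parts gives
\[
\int_{(t-j-1,\,t-j]}h(t-s)\,dv_s=h(j)\,(v_{t-j}-v_{t-j-1})+\int_j^{j+1}h'(u)\,(v_{t-u}-v_{t-j-1})\,du .
\]
Every increment of $v$ on the right is at most $w$ in absolute value, and $|h(j)|\le\int_j^{j+1}(|h|+|h'|)$. Summing over $j$ yields $|v_t-my_t|\le(\|h\|_1+2\|h'\|_1)\,w$.
\end{proof}

\end{document}
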